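\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{A Short Proof of the Price of Anarchy\\ of Bicriteria Nash Flows over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bicriteria Nash flow over time, every user takes a cheapest route among those that meet a common deadline. Oosterwijk, Schmand and Schr\"oder determined the inefficiency of these equilibria. It is unbounded in series-parallel networks. In parallel path networks, the price of anarchy is $2$ for the throughput, $\e/(\e-1)$ for the throughput when transit times vanish, and $\e/(\e-1)$ for the makespan. We give a short, self-contained proof of these results. All three upper bounds follow from one inequality, obtained by weighting each particle inversely to the time it has left when it departs. The argument applies directly to an arbitrary equilibrium and involves no search for a worst-case instance.
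\end{abstract}

\section{Introduction}

Many trips have to be completed by a fixed time. A traveller who is sure to be punctual can afford to choose a route for its price or its comfort. When everybody does so, the attractive roads fill up while the others stay empty, and later travellers may find that no route is fast enough.

The standard setting for such questions is the fluid queuing model of Vickrey~\cite{vickrey}. For users who minimize their arrival time, Koch and Skutella~\cite{ks} described the structure of equilibria and Cominetti et al.~\cite{ccl} established their existence. Bhaskar et al.~\cite{bfa} and Correa et al.~\cite{cco} bounded the makespan of an equilibrium by $\e/(\e-1)$ times the optimum, provided that the capacities, respectively the inflow rate, may be reduced. More recent work treats further network classes~\cite{cdw} and tolls~\cite{grv}.

Oosterwijk, Schmand and Schr\"oder~\cite{oss} introduced the variant in which users minimize a route cost subject to a deadline. They compare equilibria with optimal flows in two ways. The \emph{throughput-price of anarchy} asks how much more flow could have met the deadline. The \emph{makespan-price of anarchy} asks how much sooner the flow that did meet it could have been delivered. Their main result is the following characterization. (i) Neither ratio is bounded on series-parallel networks. (ii) On parallel path networks, the supremum of the throughput ratio is $2$, and it drops to $\e/(\e-1)$ for zero transit times. (iii) On parallel path networks, the supremum of the makespan ratio is $\e/(\e-1)$.

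The proof of the upper bounds in~\cite{oss} first contracts paths to single links, using a lemma from~\cite{cco}. An exchange argument and an algorithm then turn an arbitrary equilibrium into a \emph{layered} one, which fills the links one at a time. Finally, the recursion for layered flows is solved, and the resulting ratios are maximized over capacities and transit times. We know of no other proof. (Our comparison is with the arXiv version of~\cite{oss}; we have not seen the full text of the journal version.)

In this paper we prove (i)--(iii) without any of these steps. Suppose that the inflow rate is $1$ and that an equilibrium delivers $M$ units by the deadline $D$. Then every path is blocked from time $M$ on, with $R=D-M$ time units to go. Let $Q$ be the amount of flow that the paths could carry within $R$ time units if they were empty. Giving the particle that departs at time $\theta$ the weight $R/(D-\theta)$, we show that
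\[
Q\le R\ln(D/R)\le\min\{M,\,D/\e\}\;.
\]
A cut argument shows that an optimal flow gains at most $Q$ over the equilibrium, both in mass and in time. The first term of the minimum therefore gives the factor $2$, and the second gives $\e/(\e-1)$.

The ingredients have precedents. Bounding the loss in makespan by a queue term that is at most a $1/\e$ fraction of the makespan is the strategy of~\cite{bfa,cco} for users who minimize their arrival time. Our weight has the same form as the bid density that Syrgkanis and Tardos~\cite{st} use for first-price auctions. Lemma~\ref{lem:busy} is the classical busy-period formula for queues (cf.~\cite{lindley}), applied along a path, and Lemma~\ref{lem:cut} is a cut over time in the sense of Ford and Fulkerson~\cite{ff}. What we contribute is the weighted count in Lemma~\ref{lem:key} and the derivation of all upper bounds from it. The lower-bound instances are those of~\cite{oss}, and we verify them in full. The results of~\cite{oss} on the existence and structure of layered flows are neither used nor reproved.

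Section~\ref{sec:model} recalls the model. Section~\ref{sec:nash} proves the key inequality, and Section~\ref{sec:poa} determines the prices of anarchy.

\section{The model}\label{sec:model}

We use the model of~\cite{oss}. An instance consists of a directed graph with a source $s$ and a sink $t$, an inflow rate $u>0$ and a deadline $D$. An edge $e$ has transit time $\tau_e\ge0$, capacity $\nu_e>0$ and cost $c_e\ge0$. For $P$ in the set $\PP$ of $s$,$t$-paths, put
\[
\tau_P=\sum_{e\in P}\tau_e\;,\qquad c_P=\sum_{e\in P}c_e\;,\qquad \nu_P=\min_{e\in P}\nu_e\;.
\]
We assume $D>\min_P\tau_P$, since otherwise no flow can meet the deadline. Dividing $u$ and all capacities by $u$ changes no travel time, so we take $u=1$ throughout. We write $x^+=\max\{x,0\}$.

A \emph{flow over time} $f$ is given by measurable path inflow rates $f_P^+(\theta)\ge0$ with $\sum_Pf_P^+(\theta)=1$ for all $\theta\ge0$. \emph{Particle $\theta$} is the flow that departs from $s$ at time $\theta$. Particles follow their paths and wait only in the first-in-first-out queues at the tails of the edges. If $f_e^+$ is the resulting inflow rate of edge $e$, its queue mass $z_e$ starts at $0$ and obeys
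\[
z_e'(\xi)=\begin{cases}f_e^+(\xi)-\nu_e&\text{if }z_e(\xi)>0\;,\\ (f_e^+(\xi)-\nu_e)^+&\text{if }z_e(\xi)=0\;,\end{cases}
\]
for almost all $\xi$. Flow leaves $e$ at rate at most $\nu_e$, and a particle that enters $e$ at time $\xi$ leaves it at time
\[
T_e(\xi)=\xi+z_e(\xi)/\nu_e+\tau_e\;.
\]
The time at which particle $\theta$ would reach a node $v$ along $P$ is denoted by $\ell_v^P(\theta)$. Thus $\ell_s^P(\theta)=\theta$ and $\ell_w^P(\theta)=T_e(\ell_v^P(\theta))$ for $e=(v,w)\in P$. The functions $T_e$ and $\ell_v^P$ are continuous and non-decreasing. We write $F_P^+$ and $F_e^+$ for the cumulative inflows, that is, the integrals of $f_P^+$ and $f_e^+$ from time $0$.

Particle $\theta$ is \emph{on time} on $P$ if $\ell_t^P(\theta)<D$, and \emph{late} otherwise. Its cost $c_P(\theta)$ is $c_P$ in the first case and $\infty$ in the second.

\begin{definition}
A flow over time is a \emph{Nash flow} if $f_P^+(\theta)>0$ implies $c_P(\theta)\le c_{P'}(\theta)$ for all $P'\in\PP$.
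\end{definition}

The \emph{throughput} $M_f$ of a flow $f$ is the mass that arrives on time.

\section{Nash flows in parallel path networks}\label{sec:nash}

In this section we consider a \emph{parallel path network}, which means that the $s$,$t$-paths are pairwise edge disjoint. An edge $e=(v,w)$ of $P$ then carries only the flow of $P$, in order of departure, so
\begin{equation}\label{eq:fifo}
F_e^+(\ell_v^P(\theta))=F_P^+(\theta)\qquad\text{for all }\theta\ge0\;.
\end{equation}
In particular, particle $0$ meets no queue, and $\ell_t^P(0)=\tau_P$.

We first record that a particle can be delayed only if enough flow has entered its path ahead of it.

\begin{lemma}\label{lem:busy}
For every flow over time, path $P$ and time $\theta\ge0$, there is an $a\in[0,\theta]$ with
\[
F_P^+(\theta)-F_P^+(a)\ge\nu_P\bigl(\ell_t^P(\theta)-a-\tau_P\bigr)\;.
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the edges of $P$ in order. Write $\ell_j$ for the arrival time function at the head of $e_j$, and $\ell_0$ for the identity. Set $a_m=\theta$. For $j=m,\dots,1$, let $a_{j-1}$ be the last particle in $[0,a_j]$ that finds no queue at $e_j$. It exists by continuity, because particle $0$ finds none.

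The queue of $e_j$ is empty at time $\ell_{j-1}(a_{j-1})$ and positive from then until $\ell_{j-1}(a_j)$. By~\eqref{eq:fifo}, the mass $F_P^+(a_j)-F_P^+(a_{j-1})$ joins it in this period, and it is served at rate $\nu_{e_j}$. Hence
\[
\ell_j(a_j)=\ell_{j-1}(a_{j-1})+\frac{F_P^+(a_j)-F_P^+(a_{j-1})}{\nu_{e_j}}+\tau_{e_j}\;.
\]
Sum over $j$, use $\nu_{e_j}\ge\nu_P$, and take $a=a_0$.
\end{proof}

For $R\ge0$, define
\[
Q(R)=\sum_{P\in\PP}\nu_P\,(R-\tau_P)^+\;.
\]
The next lemma is the core of the proof.

\begin{lemma}\label{lem:key}
Let $f$ be a Nash flow with throughput $M<D$, and let $R=D-M$. Then
\[
Q(R)\le R\ln(D/R)\;.
\]
In particular, $Q(R)<M$ and $Q(R)\le D/\e$.
\end{lemma}

\begin{proof}
Let $\bar\theta>0$ be the first particle that is late on every path. Each earlier particle has a path of finite cost and so, $f$ being a Nash flow, arrives on time. No later particle does. Hence $M=\bar\theta$, and $\ell_t^P(M)\ge D$ for all $P$.

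Give particle $\theta\in[0,M]$ the weight $\omega(\theta)=R/(D-\theta)$, which is increasing and at most $1$. Fix a path $P$. By Lemma~\ref{lem:busy}, there is an $a\in[0,M]$ such that at least $\nu_P(D-a-\tau_P)$ units enter $P$ during $[a,M]$. All of them have weight at least $\omega(a)$, so
\[
\int_0^M\omega(\theta)f_P^+(\theta)\diff\theta\;\ge\;\omega(a)\,\nu_P\,(D-a-\tau_P)\;=\;\nu_P\bigl(R-\omega(a)\tau_P\bigr)\;\ge\;\nu_P\,(R-\tau_P)\;.
\]
The integral is also non-negative. Summing over $P$ and using $\sum_Pf_P^+=1$ gives
\[
Q(R)\le\int_0^M\frac{R}{D-\theta}\diff\theta=R\ln(D/R)\;.
\]
The last two claims follow from $\ln x<x-1$ and $\ln x\le x/\e$ at $x=D/R>1$.
\end{proof}

\section{Price of Anarchy}\label{sec:poa}

Let $M^*$ be the largest throughput of any flow over time. Let $D^*(M)$ be the earliest time by which some flow over time delivers $M$ units to $t$. With $f$ ranging over the Nash flows of an instance, its two prices of anarchy are
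\[
t\text{-}PoA=\sup_f\frac{M^*}{M_f}\qquad\text{and}\qquad m\text{-}PoA=\sup_f\frac{D}{D^*(M_f)}\;.
\]
As $D^*$ is non-decreasing, both are determined by the Nash flows of least throughput, in agreement with the definitions in~\cite{oss}.

\subsection{General networks}

\begin{theorem}\label{thm:unbounded}
Neither price of anarchy is bounded on the class of series-parallel networks.
\end{theorem}

\begin{proof}
Take $k$ stages in series, with $v_0=s$ and $v_k=t$. Stage $i$ has two parallel edges from $v_{i-1}$ to $w_i$: a \emph{slow} one with transit time $1$ and cost $0$, and a \emph{fast} one with transit time $0$ and cost $2^{k-i}$. They are followed by an edge $(w_i,v_i)$ with transit time and cost $0$. All capacities are $1$, and $D=k+2$. Let $f$ send a particle along the slow edge of stage $i$ if it reaches $v_{i-1}$ before time $i$, and along the fast edge otherwise.

Call the particles in $[0,2)$ the \emph{platoon}. We claim that the platoon reaches $v_{i-1}$ at rate $1$ during $[i-1,i+1)$, and that no other particle gets there before time $i+1$. This is clear for $i=1$. If it holds for $i$, then both halves of the platoon reach $w_i$ during $[i,i+1)$, at total rate $2$. So the platoon reaches $v_i$ at rate $1$ during $[i,i+2)$, and whatever reaches $w_i$ at time $i+1$ or later reaches $v_i$ at time $i+2$ or later. This proves the claim, and the platoon arrives at $t$ during $[k,k+2)$, on time.

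Applying the last observation to successive stages shows that a particle that reaches some $w_i$ at time $i+1$ or later is late, however it continues. So the particles $\theta\ge2$ are late on every path. Now let a platoon particle deviate to a cheaper path, and let $i$ be the first stage in which the two paths differ. Since $2^{k-i}>\sum_{j>i}2^{k-j}$, it takes the slow edge in place of the fast one there. It thus reaches $v_{i-1}$ at time $i$ or later and $w_i$ at time $i+1$ or later, so it is late. Hence $f$ is a Nash flow with $M_f=2$.

The path of fast edges delivers flow at rate $1$ without delay, so $M^*=k+2$ and $D^*(2)=2$. Both prices of anarchy are at least $1+k/2$.
\end{proof}

\subsection{Parallel path networks}

To use Lemma~\ref{lem:key}, we bound the optimum in terms of the same function $Q$.

\begin{lemma}\label{lem:cut}
For all $T,R\ge0$, a flow over time delivers at most $(T-R)^++Q(R)$ units to $t$ by time $T$.
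\end{lemma}

\begin{proof}
At most $(T-R)^+$ units depart before time $T-R$. For the remaining flow, fix a path $P$ and an edge $e\in P$ of capacity $\nu_P$. Let $\sigma$ be the transit time of $P$ up to and including $e$. A particle on $P$ that departs at time $T-R$ or later and arrives by time $T$ leaves $e$ between the times $T-R+\sigma$ and $T-\tau_P+\sigma$. At most $\nu_P(R-\tau_P)^+$ units can do so.
\end{proof}

In the three proofs below, $f$ is an arbitrary Nash flow, $M=M_f$ and $R=D-M$. Since the inflow rate is $1$, we have $M\le M^*\le D$ and $M\le D^*(M)\le D$. If $M=D$, both ratios are therefore $1$. So we assume $M<D$, and Lemma~\ref{lem:key} applies.

\subsubsection{Throughput-price of anarchy}

\begin{theorem}\label{thm:zero}
Every parallel path network with zero transit times satisfies $t\text{-}PoA\le\e/(\e-1)$, and the constant is best possible.
\end{theorem}

\begin{proof}
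Let $\nu=\sum_P\nu_P$. Then $M^*\le D\min\{1,\nu\}$. As $Q(R)=\nu R$, Lemma~\ref{lem:key} says that $R\le D\e^{-\nu}$. Since $1-\e^{-\nu}$ is concave and increasing in $\nu$,
\[
M\ge D(1-\e^{-\nu})\ge(1-1/\e)\,D\min\{1,\nu\}\ge(1-1/\e)\,M^*\;.
\]
Example~\ref{ex:e} gives the matching lower bound.
\end{proof}

\begin{example}\label{ex:e}
Let $D=1$, and join $s$ to $t$ by $k\ge2$ edges of transit time $0$ and capacity $1/k$, where edge $i$ has cost $i$. Put $\theta_i=1-(1-1/k)^i$. Send all inflow into edge $i$ during $[\theta_{i-1},\theta_i)$, and route it arbitrarily from time $\theta_k$ on. On edge $i$, particle $\theta\in[\theta_{i-1},\theta_i]$ arrives at time $\theta_{i-1}+k(\theta-\theta_{i-1})$, which equals $1$ for $\theta=\theta_i$. So edge $i$ is on time exactly for the particles before $\theta_i$, and this is a Nash flow with throughput $\theta_k$. Splitting the inflow evenly causes no delay, so $M^*=1$ and $D^*(\theta_k)=\theta_k$. Both prices of anarchy are at least $1/\theta_k$, which tends to $\e/(\e-1)$ as $k\to\infty$.
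\end{example}

\begin{theorem}\label{thm:two}
Every parallel path network satisfies $t\text{-}PoA\le2$, and the constant is best possible.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cut} with $T=D$ and Lemma~\ref{lem:key} give
\[
M^*\le M+Q(R)<2M\;.
\]
Example~\ref{ex:two} gives the matching lower bound.
\end{proof}

\begin{example}\label{ex:two}
Let $D=1$ and $0<\varepsilon<1$. Join $s$ to $t$ by an edge with $(\tau,\nu,c)=(0,\varepsilon,0)$ and an edge with $(\tau,\nu,c)=(1-\varepsilon,1-\varepsilon,1)$. Send all inflow into the first edge. The particles before $\varepsilon$ are on time at cost $0$, and all others are late on both edges. So this is a Nash flow with throughput $\varepsilon$. Using both edges at capacity has throughput $\varepsilon+\varepsilon(1-\varepsilon)$, whence $t\text{-}PoA\ge2-\varepsilon$.
\end{example}

\subsubsection{Makespan-price of anarchy}

\begin{theorem}\label{thm:makespan}
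Every parallel path network satisfies $m\text{-}PoA\le\e/(\e-1)$, and the constant is best possible.
\end{theorem}

\begin{proof}
Suppose that some flow delivers $M$ units by time $T$. Lemma~\ref{lem:cut} gives $(T-R)^+\ge M-Q(R)$, and the right-hand side is positive by Lemma~\ref{lem:key}. Therefore, by Lemma~\ref{lem:key} again,
\[
T\ge R+M-Q(R)=D-Q(R)\ge(1-1/\e)\,D\;.
\]
Example~\ref{ex:e} gives the matching lower bound.
\end{proof}

The only property of Nash flows used in the upper bounds is that a particle arrives on time whenever it can. The bounds therefore remain valid if each user ranks the on-time routes in an arbitrary way of their own.

\end{document}
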